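\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{The exceptional sets for capacitary differentiability of potentials of finite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuf\'{\i} and Verdera proved that the Newtonian potential of a finite measure in $\Rd$, $d\ge3$, is differentiable in the capacity sense off a set of zero $C^1$ harmonic capacity. We prove the converse: every analytic set of zero $C^1$ harmonic capacity is contained in the exceptional set of a positive measure, and every closed one is equal to such a set. We also refine the direct theorem. Off a set of zero outer Lipschitz harmonic capacity, the only obstruction to differentiability is a corner along a hyperplane, and this is sharp. In the plane we find the capacity that describes the exceptional sets, which strictly improves the known bound by a Hausdorff measure. Finally, the analogue of Zahorski's theorem fails for $d\ge3$: some $\sigma$-compact set of dimension one is not the exceptional set of any measure.
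\end{abstract}

\section{Introduction}

Two classical theorems describe completely the sets on which the functions of a given class can behave badly. By Zahorski \cite{Z}, the non-differentiability sets of Lipschitz functions on the line are the $G_{\delta\sigma}$ sets of zero length. By Deny and Choquet \cite{Ch}, the sets on which Newtonian potentials are infinite are the $G_\delta$ sets of zero capacity. Here we take up the corresponding problem for the differentiability of potentials, a subject that goes back to Calder\'on and Zygmund \cite{CZ}.

For a finite real Borel measure $\mu$ we write
\[
u(x)=P\mu(x)=\int\frac{d\mu(y)}{|x-y|^{d-2}}\quad(d\ge3),\qquad
u(z)=P\mu(z)=\int\log\frac1{|z-w|}\,d\mu(w)\quad(d=2).
\]
In the plane we assume that $\int\log(2+|w|)\,d|\mu|(w)<\infty$. Let $\Capa$ be Newtonian capacity if $d\ge3$ and Wiener capacity if $d=2$. For small $r$ put
\[
\|g\|_{a,r}=\frac{\sup_{t>0}\,t\Capa(\{x\in B(a,r):|g(x)|>t\})}{\Capa(B(a,r))}.
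\]
The following notions come from the work of Cuf\'{\i} and Verdera \cite{CV}.

\begin{defi}
Suppose that the integral defining $u(a)$ converges absolutely. For $A\in\Rd$ set $\Delta_A(x)=u(x)-u(a)-\langle A,x-a\rangle$ and $Q_A(x)=|\Delta_A(x)|/|x-a|$. At the point $a$, the function $u$ is
\begin{itemize}
\item differentiable in the capacity sense if $\|Q_A\|_{a,r}\to0$ as $r\to0$ for some $A$;
\item differentiable in the weak capacity sense if $\|\Delta_A\|_{a,r}=o(r)$ for some $A$;
\item Lipschitz in the capacity sense if $\|Q_0\|_{a,r}=O(1)$ as $r\to0$.
\end{itemize}
All three properties are considered to fail where the integral does not converge absolutely. We denote by $\Ex(\mu)$ and $\Ex_w(\mu)$ the sets where the first and the second property fail.
\end{defi}

Let $K(x)=x/|x|^d$. The Lipschitz harmonic capacity $\kappa(F)$ of a compact set $F$ is the supremum of $|\langle S,1\rangle|$ over the distributions $S$ supported on $F$ with $\|K*S\|_\infty\le1$. Requiring also that $K*S$ be continuous gives the $C^1$ harmonic capacity $\kappa^c(F)$. Both are extended to arbitrary sets by taking the supremum over compact subsets. The outer capacity $\kappa^*(E)$ is the infimum of $\kappa(U)$ over open sets $U\supset E$.

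The main theorem of \cite{CV} states that $\kappa^c(\Ex(\mu))=0$ when $d\ge3$. Its sharpness is illustrated there by one set, the sphere. The later papers \cite{APR} and \cite{V} deal with differentiability at Lebesgue almost every point. Cuf\'{\i}, Ponce and Verdera \cite{CPV} showed that, for positive $\mu$, the conditions that characterize $\Ex(\mu)$ also characterize the non-Lebesgue points of $\nabla u$. They asked, in the plane, whether every compact set of zero $\kappa^c$ capacity is a set of non-Lebesgue points. Our first result is the converse of the theorem of Cuf\'{\i} and Verdera. In particular it answers the analogue of that question in all dimensions $d\ge3$. Recall that Borel sets are analytic.

\begin{theorem}\label{t1}
Let $E\subset\Rd$, $d\ge3$, be analytic. There is a finite measure $\mu$ with $E\subset\Ex(\mu)$ if and only if $\kappa^c(E)=0$. In that case $\mu$ can be chosen positive and such that
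\[
E\subset\Ex(\mu)\subset\overline E.
\]
In particular, a closed set $E$ is of the form $\Ex(\mu)$ if and only if $\kappa^c(E)=0$.
\end{theorem}

The next result strengthens the direct theorem. It resembles the Federer--Vol'pert theorem on functions of bounded variation. By a Lipschitz graph we mean a rotated graph of a Lipschitz function of $d-1$ variables.

\begin{theorem}\label{t2}
Let $\mu$ be a finite measure in $\Rd$, $d\ge3$. There are a set $G$ with $\kappa^*(G)=0$ and a countable union $S$ of Lipschitz graphs such that $\Ex(\mu)\subset G\cup S$, and such that for each $a\notin G$ the function
\begin{equation}\label{corner}
u(x)+\theta\,|\langle e,x-a\rangle|
\end{equation}
is differentiable in the capacity sense at $a$ for some $\theta\in\mathbb R$ and some unit vector $e$. If $|\mu|$ vanishes on Lipschitz graphs, then $\kappa^*(\Ex(\mu))=0$.

Conversely, the union of any set of zero $\kappa^*$ capacity and countably many Lipschitz graphs is contained in $\Ex(\mu)$ for some positive finite $\mu$.
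\end{theorem}

This characterizes the subsets of exceptional sets with no measurability assumption. Differentiability of \eqref{corner} makes $u$ Lipschitz in the capacity sense at $a$. Hence the following analogue of the Deny--Choquet theorem shows that the condition $\kappa^*(G)=0$ cannot be improved, even for $L^1$ densities.

\begin{theorem}\label{t3}
A set $G\subset\Rd$, $d\ge3$, is the set of points at which the potential of some positive finite measure is not Lipschitz in the capacity sense if and only if $G$ is a $G_\delta$ set and $\kappa(G)=0$. The measure can be chosen absolutely continuous.
\end{theorem}

We pass to the plane. Let $\varphi$ and $\psi$ be measure functions equal, for small $t$, to $t/\log(1/t)$ and $t/\log^2(1/t)$. It is proved in \cite{CV} that $H^\varphi(\Ex_w(\mu))=0$ and $H^\psi(\Ex(\mu))=0$, and that neither function can be replaced by a regular one of larger order. It turns out that $H^\varphi$ gives the exact description, while $H^\psi$ does not. Put $\ell(r)=\log(e+1/r)$ and, for a positive measure $\sigma$,
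\[
W\sigma(z)=\sup_{r>0}\ \ell(r)\int_{B(z,r)}\frac{d\sigma(w)}{|z-w|}.
\]
Let $\Gamma(E)$ be the supremum of the masses of the positive measures $\sigma$ with compact support in $E$ and $W\sigma\le1$ on $\C$.

\begin{theorem}\label{t4}
\begin{enumerate}
\item[(i)] An analytic set $E\subset\C$ is contained in $\Ex(\mu)$ for some finite measure $\mu$ if and only if $\Gamma(E)=0$.
\item[(ii)] A set $E\subset\C$ is contained in $\Ex_w(\mu)$ for some finite measure $\mu$ if and only if $H^\varphi(E)=0$.
\end{enumerate}
In both cases $\mu$ can be chosen positive and supported on $\overline E$, so that the inclusion is an equality if $E$ is closed.
\end{theorem}

For analytic sets $\Gamma(E)=0$ implies $H^\psi(E)=0$, and we give a Cantor set for which the converse fails.

For positive $\mu$ and $d\ge3$ the set $\Ex(\mu)$ is a $G_{\delta\sigma}$. In view of Zahorski's theorem and Theorem \ref{t1}, one would expect every $G_{\delta\sigma}$ set of zero $\kappa^c$ capacity to be equal to some $\Ex(\mu)$. This is false.

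\begin{theorem}\label{t5}
For $d\ge3$ there is a $\sigma$-compact set $E\subset\Rd$ of Hausdorff dimension one, and hence with $\kappa^*(E)=0$, such that $E\ne\Ex(\mu)$ for every finite measure $\mu$.
\end{theorem}

Thus the first inclusion in Theorem \ref{t1} cannot always be made an equality. We do not determine the non-closed sets for which it can; in particular, the case of $G_\delta$ sets is left open.

There are two main difficulties in Theorem \ref{t1}. The hypothesis concerns only the compact subsets of $E$, while the construction needs small open neighbourhoods of it. We therefore prove a capacitability theorem, which gives $\kappa^*\simeq\kappa$ on bounded analytic sets. Next, the Hahn--Banach theorem would only produce several measures, one of which has a large Riesz transform at each given point, and their sum may cancel. We obtain a single positive measure from a fixed point theorem.

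Section 2 recalls known results, and section 3 introduces two maximal operators that let us treat all dimensions together. Capacitability is proved in section 4, and the measures are constructed in section 5. Sections 6 to 9 contain the proofs of the theorems.

Throughout, $n=d-1$ and $\|\mu\|$ is the total variation of $\mu$. Constants $C$ depend only on $d$ unless otherwise indicated, and $\simeq$ means comparability up to such constants.

\section{Background facts}

\subsection{Newtonian and Wiener capacities.}
For compact $F$, $1/\Capa(F)$ is the least energy $\int P\nu\,d\nu$ of a probability measure on $F$. In the plane we only use subsets of small discs. One has $\Capa(B(a,r))\simeq r^{d-2}$ if $d\ge3$, and $\Capa(B(a,r))=1/\log(1/r)$ if $d=2$. For positive $\nu$,
\begin{equation}\label{wcap}
\|P\nu\|_{a,r}\le\|\nu\|/\Capa(B(a,r)),
\end{equation}
where in the plane we take $\nu$ supported on $\overline B(a,2r)$. Since $\Capa$ is subadditive, differentiability in the capacity sense is preserved by linear combinations. If $d\ge3$, the inequality $|F|\le C\Capa(F)^{d/(d-2)}$ gives
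\begin{equation}\label{mean}
r^{-d}\int_{B(a,r)}|g|\,dx\le C\|g\|_{a,r}.
\end{equation}

\subsection{Riesz transforms and harmonic capacities.}
Set
\[
R_\ep\mu(x)=\int_{|x-y|>\ep}K(x-y)\,d\mu(y),\quad R_*\mu=\sup_{\ep>0}|R_\ep\mu|,\quad M\mu(x)=\sup_{r>0}\frac{|\mu|(B(x,r))}{r^n},
\]
and let $\Theta^*(\mu,x)=\limsup_{r\to0}r^{-n}|\mu|(B(x,r))$. For a positive finite measure $\sigma$, let $\|R\|_\sigma$ be the supremum over $\ep$ of the norms of $f\mapsto R_\ep(f\sigma)$ on $L^2(\sigma)$. We use the following results.

\begin{enumerate}
\item[(A)] If $M\sigma\le1$ everywhere and $\|R\|_\sigma\le1$, then $f\mapsto R_*(f\sigma)+M(f\sigma)$ has norm at most $C$ on $L^2(\sigma)$, and $\sigma(\{R_*\mu+M\mu>t\})\le C\|\mu\|/t$ for every finite $\mu$ \cite[Chapter 2]{T2}.
\item[(B)] If $R_*\sigma+M\sigma\le1$ everywhere, then $\|R\|_\sigma\le C$. This is a case of the non-doubling $T1$ theorem of Nazarov, Treil and Volberg; see \cite[Chapter 9]{T2}.
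\item[(C)] (Volberg \cite{Vo}.) For compact $F$, with suprema over positive measures on $F$,
\[
\kappa(F)\simeq\sup\{\|\sigma\|:\|K*\sigma\|_\infty\le1\}\simeq\sup\{\|\sigma\|:M\sigma\le1,\ \|R\|_\sigma\le1\}.
\]
\item[(D)] (Ruiz de Villa and Tolsa \cite{RT}.) A compact set has positive $\kappa^c$ capacity if and only if it supports a positive $\sigma\ne0$ with $M\sigma$ bounded, $\|R\|_\sigma<\infty$ and $\Theta^*(\sigma,\cdot)\equiv0$.
\item[(E)] (Nazarov, Tolsa and Volberg \cite{NToV}.) If $H^n(F)<\infty$ and $\|R\|_{H^n|_F}<\infty$, then $F$ is rectifiable, that is, covered up to an $H^n$-null set by countably many Lipschitz graphs.
\item[(F)] For every finite $\mu$, $\lim_{\ep\to0}R_\ep\mu$ exists $H^n$-a.e.\ on every Lipschitz graph \cite[Chapter 20]{M}.
\item[(G)] Let $F$ be a Borel set and $t>0$. If $\Theta^*(\sigma,\cdot)\ge t$ on $F$, then $tH^n|_F\le C\sigma$. If $\Theta^*(\sigma,\cdot)\le t$ on $F$, then $\sigma|_F\le CtH^n$ \cite[Theorem 6.9]{M}.
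\end{enumerate}

\subsection{Pointwise criteria.}
Let $d\ge3$. Fix a smooth radial function $\zeta\ge0$ of integral one, supported in the unit ball and positive on $\overline B(0,1/2)$. Set $\zeta_\ep(x)=\ep^{-d}\zeta(x/\ep)$, and let $\zeta_0$ be the Dirac mass at $0$. Put
\begin{equation}\label{kerR}
K_\ep=K*\zeta_\ep,\qquad k_\ep=(K_\ep,\ep\zeta_\ep),\qquad T\mu=\sup_{\ep>0}|k_\ep*\mu|.
\end{equation}
By Newton's theorem $K_\ep(x)=K(x)\int_{B(0,|x|)}\zeta_\ep$. Hence $T\mu\le C(R_*\mu+M\mu)$ for every $\mu$, and
\begin{equation}\label{comp}
T\mu\simeq R_*\mu+M\mu\qquad\text{if }\mu\ge0.
\end{equation}
The next lemma is essentially \cite[Theorem 1]{CV}. We recall the estimate behind it because we need it for signed measures and in bounded form.

\begin{lemma}\label{point}
Let $\mu$ be a finite measure in $\Rd$, $d\ge3$.
\begin{enumerate}
\item[(i)] If $\Theta^*(\mu,a)=0$ and $\lim_{\ep\to0}R_\ep\mu(a)$ exists, then $a\notin\Ex(\mu)$.
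\item[(ii)] If $u$ is Lipschitz in the capacity sense at $a$, in particular if $a\notin\Ex(\mu)$, then $T\mu(a)<\infty$.
\end{enumerate}
For positive $\mu$ both converses hold: $a\notin\Ex(\mu)$ implies the hypotheses of \textup{(i)}, and $T\mu(a)<\infty$ implies that $u$ is Lipschitz in the capacity sense at $a$.
\end{lemma}

\begin{proof}
Take $a=0$ and suppose that $\Theta(\rho)=\rho^{-n}|\mu|(B(0,\rho))$ is bounded. Then $P|\mu|(0)<\infty$. Let $|x|<r$. Using Taylor's formula on $\{|y|>2|x|\}$ and estimating the terms separately on the complement, we get
\[
\frac{|u(x)-u(0)+(d-2)\langle R_{2|x|}\mu(0),x\rangle|}{|x|}\le C\sum_{i\in\mathbb Z}2^{-|i|}\Theta(2^i|x|)+2P\nu_r(x),
\]
where $d\nu_r=\chi_{B(0,2r)}|y|^{-1}d|\mu|$. Also $\|\nu_r\|\le Cr^{d-2}\sup_{\rho\le2r}\Theta(\rho)$. By \eqref{wcap} and \eqref{comp} this proves (i) and the converse of (ii). The converse of (i) is in \cite[Theorem 1]{CV}.

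For (ii), the two components of $k_\ep*\mu$ are constant multiples of $\nabla\zeta_\ep*u$ and $\ep\Delta\zeta_\ep*u$. These kernels have integral zero, so \eqref{mean} gives $|k_\ep*\mu(0)|\le C\|Q_0\|_{0,\ep}$. For $\ep$ away from zero use $|k_\ep|\le C\ep^{-n}$.
\end{proof}

So for positive $\mu$, $\Ex(\mu)$ is the set where the continuous functions $k_\ep*\mu$ fail to converge, as $\ep\to0$, to a vector with last coordinate zero. This is a $G_{\delta\sigma}$ set.

\section{Two maximal operators}

In this section and the next two we work in either of the following settings. Each consists of a countable family of kernels and an exponent $p$.

\medskip
\noindent\emph{Case} (R). Here $d\ge3$, $p=2$, and the kernels are the $k_\ep$ of \eqref{kerR} with $\ep$ rational.

\smallskip
\noindent\emph{Case} (L). Here $d=2$, $p=\infty$, and the kernels are
\[
\ell(r)\,\frac{\min\{1,(2-|x|/r)_+\}}{\max\{|x|,\ep\}},\qquad r,\ep>0\text{ rational}.
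\]

List the kernels as $k^1,k^2,\dots$ and set
\[
T_q\mu=\max_{i\le q}|k^i*\mu|,\qquad T\mu=\sup_qT_q\mu.
\]
In case (R) this agrees with \eqref{kerR}. In case (L), $T\mu\simeq W\mu$ for positive $\mu$. Each $k^i$ is continuous and vanishes at infinity, so $T_q\mu$ is continuous and $T\mu$ is lower semicontinuous. Moreover $|k^i(x)|+|x||\nabla k^i(x)|\le C\ell(|x|)|x|^{-n}$, uniformly in $i$. By equicontinuity, if $D_1,D_2$ are disjoint compact sets and the $\alpha_j$ are signed measures on $D_1$, then
\begin{equation}\label{far}
\alpha_j\to\alpha\text{ weakly}\quad\Longrightarrow\quad\sup_{D_2}T(\alpha_j-\alpha)\to0.
\end{equation}

For a positive finite measure $\sigma$ define
\[
N(\sigma)=\sup\{\|T(f\sigma)\|_{L^p(\sigma)}:\|f\|_{L^p(\sigma)}\le1\}.
\]
Then $N(t\sigma)=tN(\sigma)$, and $N(\sigma')\le N(\sigma)$ if $0\le\sigma'\le\sigma$. Let $\gamma(E)$ be the supremum of $\|\sigma\|$ over positive $\sigma$ with compact support in $E$ and $N(\sigma)\le1$. Let $\gamma^*(E)$ be the infimum of $\gamma(U)$ over open $U\supset E$. For Borel sets $\gamma(E)=\sup\{\sigma(E):N(\sigma)\le1\}$. Hence $\gamma$ is countably subadditive on Borel sets, and $\gamma^*$ on all sets.

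In case (R),
\[
N(\sigma)\simeq\sup M\sigma+\|R\|_\sigma,\qquad\text{and so}\qquad\gamma\simeq\kappa
\]
by (C). The upper bound for $N$ is (A). The lower bound follows from \eqref{comp}, testing on characteristic functions of balls to control $M\sigma$.

In case (L) the kernels are positive and $T\sigma$ is lower semicontinuous, so $N(\sigma)=\sup_{\supp\sigma}T\sigma$. Comparing an arbitrary point with a nearest point of the support gives $N(\sigma)\simeq\sup_{\C}W\sigma$. Thus $\gamma\simeq\Gamma$.

In both cases $\sigma(B(x,r))\le CN(\sigma)r^n$. In particular $H^n$-null sets are $\gamma^*$-null.

\begin{lemma}\label{basic}
Let $\mu$ be a positive finite measure and $t>0$.
\begin{enumerate}
\item[(i)] $\gamma(\{T\mu>t\})\le C\|\mu\|/t$.
\item[(ii)] Let $A\ge1$ and $|x-x'|\le Ar$. If $0\le h\le1$, $h=0$ on $B(x,r)$ and $h=1$ off $B(x,Ar)$, then $T(h\mu)(x)\le C_A\,T\mu(x')$.
\item[(iii)] $N(\mu|_{\{T\mu\le t\}})\le C_0t$, with $C_0=C_0(d)$.
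\item[(iv)] $\gamma^*(F)=\gamma(F)$ for compact $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (L). We have
\begin{equation}\label{layer}
\int_{B(x,r)}\frac{d\mu(y)}{|x-y|}=\int_0^\infty\mu\bigl(B(x,\min\{r,1/s\})\bigr)\,ds.
\end{equation}
Thus $W\mu(x)\le W\sigma(x)\sup_\rho\mu(B(x,\rho))/\sigma(B(x,\rho))$ on $\supp\sigma$, and (i) follows from the weak type inequality for the centered maximal function. For (ii), note that $|x'-y|\le(A+1)|x-y|$ if $y\notin B(x,r)$. Part (iii) is immediate.

\emph{Case} (R). Part (i) follows from (A). The size and smoothness of $K$, together with \eqref{comp}, give
\begin{equation}\label{shift}
|R_\rho\mu(x)|+\rho^{-n}\mu(\overline B(x,\rho))\le C\,T\mu(x'),\qquad\rho\ge2|x-x'|.
\end{equation}
Taking $\rho\ge2Ar$ we obtain (ii).

For (iii) let $t=1$ and suppose that the closed set $F=\{T\mu\le1\}$ is not empty. Put $\delta(y)=\dist(y,F)/4$ and
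\[
\tilde\mu=\int\zeta_{\delta(y)}(\cdot-y)\,d\mu(y)\ \ge\ \mu|_F.
\]
Given $x$ and $\ep$, let $x'\in F$ be nearest to $x$ and let $\rho=2(\ep+|x-x'|)$. We have
\[
k_\ep*\tilde\mu(x)=\int(k_\ep*\zeta_{\delta(y)})(x-y)\,d\mu(y).
\]
If $|x-y|>\rho$, then $\ep+\delta(y)<|x-y|$, and the integrand equals $(K(x-y),0)$ by the mean value property. For all $y$ it is bounded by $C(\ep+\delta(y)+|x-y|)^{-n}\le C\rho^{-n}$. So $T\tilde\mu\le C$ everywhere, by \eqref{shift}. By (B), $N(\mu|_F)\le N(\tilde\mu)\le C$.

Finally we prove (iv) in both cases. It suffices to show that $N(\sigma)\le1$ whenever $\sigma$ is a weak limit of measures $\sigma_j$ on a fixed compact set with $N(\sigma_j)\le1$. For continuous $f$, $T_q(f\sigma_j)\to T_q(f\sigma)$ locally uniformly. In case (R) this gives $\int T_q(f\sigma)^2d\sigma\le\int f^2d\sigma$, which extends to $f\in L^2(\sigma)$ by density. In case (L) it gives $T_q\sigma\le1$ on $\supp\sigma$, since each point of $\supp\sigma$ is a limit of points of $\supp\sigma_j$. Now let $q\to\infty$.
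\end{proof}

\section{Capacitability}

\begin{prop}\label{capacitable}
If $E$ is a bounded analytic set, then $\gamma^*(E)=\gamma(E)$. Consequently $\gamma(E)=0$ implies $\gamma^*(E)=0$ for every analytic set.
\end{prop}

The idea is that a measure on a thin neighbourhood of a set can be moved into any thinner neighbourhood, with little effect on distant measures. Fix an open ball $B_0$ with closure $X$. Choose $\Lambda\ge1$ so that $\|\sigma\|\le\Lambda$ for every positive $\sigma$ on $X$ with $N(\sigma)\le2$. In this section the letters $\sigma$ and $\tau$ denote positive measures on $X$.

\begin{lemma}\label{types}
Let $D_1,D_2\subset X$ be disjoint compact sets and let $\eta>0$. The measures $\sigma$ on $D_1$ with $N(\sigma)\le2$ can be divided into finitely many classes so that, if $\sigma$ and $\sigma'$ are in the same class, then $\|\sigma'\|\ge\|\sigma\|-\eta$ and
\[
N(\sigma'+\tau)\le N(\sigma+\tau)+\eta
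\]
for every $\tau$ on $D_2$ with $N(\sigma+\tau)\le2$.
\end{lemma}

\begin{proof}
Let $\delta=\eta/(7\Lambda)$. By \eqref{far} and weak compactness there are finitely many signed measures $\alpha_i$ on $D_1$ such that every signed $\alpha$ on $D_1$ with $\|\alpha\|\le\Lambda$ satisfies $\sup_{D_2}T(\alpha-\alpha_i)\le\delta$ for some $i$. Choose finitely many $\beta_j$ on $D_2$ in the same way, exchanging the roles of $D_1$ and $D_2$.

If $\|f\|_{L^p(\sigma)}\le1$, then $\|f\sigma\|\le\Lambda$. Give the pair $(\sigma,f)$ a label consisting of an index $i$ with $\sup_{D_2}T(f\sigma-\alpha_i)\le\delta$ and of the integer parts of
\[
\delta^{-1}\|f\|_{L^p(\sigma)}\qquad\text{and}\qquad\delta^{-1}\|T(f\sigma+\beta_j)\|_{L^p(\sigma)}\ \text{ for all }j.
\]
The last norms are at most $2+\Lambda\sup_{D_1}T\beta_j$, so there are finitely many labels. Put $\sigma$ and $\sigma'$ in the same class if they give the same set of labels as $f$ varies, and $\|\sigma\|/\delta$ and $\|\sigma'\|/\delta$ have the same integer part.

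Let $\sigma,\sigma',\tau$ be as in the statement. Take a function in the unit ball of $L^p(\sigma'+\tau)$, and call $f'$ and $g$ its restrictions to $D_1$ and $D_2$. Choose $f$ so that $(\sigma,f)$ has the label of $(\sigma',f')$. The function equal to $f$ on $D_1$ and to $g$ on $D_2$ has norm at most $1+\delta$ in $L^p(\sigma+\tau)$. On $D_2$,
\[
T(f'\sigma'+g\tau)\le T(f\sigma+g\tau)+2\delta.
\]
Choosing $j$ with $\sup_{D_1}T(g\tau-\beta_j)\le\delta$, we also get
\[
\|T(f'\sigma'+g\tau)\|_{L^p(\sigma')}\le\|T(f\sigma+g\tau)\|_{L^p(\sigma)}+3\Lambda\delta.
\]
Therefore
\[
\|T(f'\sigma'+g\tau)\|_{L^p(\sigma'+\tau)}\le(1+\delta)N(\sigma+\tau)+5\Lambda\delta\le N(\sigma+\tau)+\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{sweep}
Let $A\subset U\subset B_0$, with $A$ arbitrary and $U$ open, and let $0<\eta<1$. There is an open set $V$, $A\subset V\subset U$, with the following property. Suppose that $O\supset A$ is open, $\supp\sigma\subset V$, $\supp\tau\subset X\setminus U$ and $N(\sigma+\tau)\le1$. Then there is $\sigma'$ such that
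\[
\supp\sigma'\subset O\cap U,\qquad\|\sigma'\|\ge\|\sigma\|-\eta,\qquad N(\sigma'+\tau)\le1+\eta.
\]
\end{lemma}

\begin{proof}
Define $h(x)=1/\dist(x,U^c)$ on $U$, and fix an integer $m\ge2\Lambda/\eta$. For $k\in\mathbb Z$ consider the following sets, all compact except for the open set $O_k$:
\begin{align*}
L_k&=\{k\le h\le k+m-1\},& D_1^k&=\{k-\tfrac13\le h\le k+m-\tfrac23\},\\
O_k&=\{k-\tfrac13<h<k+m-\tfrac23\},& D_2^k&=X\setminus\{k-\tfrac23<h<k+m-\tfrac13\}.
\end{align*}
Note that $D_1^{k'}\subset D_2^k$ if $k'\ne k$ and $k'\equiv k\pmod m$. Apply Lemma \ref{types} to $D_1^k,D_2^k$ with $\eta_k=2^{-|k|}\eta/6$.

Among the open sets $V_k$ with $A\cap L_k\subset V_k\subset O_k$, choose one that minimizes the number of classes represented by measures with support in $V_k$. For any open $O\supset A$ the set $V_k\cap O$ is a competitor. So each of these classes is also represented by a measure with support in $V_k\cap O$. Set
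\[
V=U\setminus\bigcup_k(L_k\setminus V_k).
\]
The $L_k$ are locally finite in $U$, so $V$ is open. It contains $A$, and $V\cap L_k\subset V_k$.

Let $O,\sigma,\tau$ be given. The union of the $L_k$ over one residue class modulo $m$ misses, in $U$, only the sets $\{k-1<h<k\}$ with $k$ in that class. These gaps are disjoint for different classes. Hence, for some class, restricting $\sigma$ to this union loses at most $\Lambda/m\le\eta/2$ of mass. What is left is a finite sum of measures $\sigma|_{L_k}$, with supports in the respective $V_k$.

Replace these, one at a time, by measures of the same class with support in $V_k\cap O$. When the $k$-th is replaced, all the others and $\tau$ are supported on $D_2^k$. So $N$ increases by at most $\eta_k$, and in particular stays below $2$, while the mass decreases by at most $\eta_k$. Since $\sum\eta_k=\eta/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{capacitable}]
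We claim that
\begin{equation}\label{incr}
\gamma^*\Bigl(\bigcup_jA_j\Bigr)=\lim_j\gamma^*(A_j)\qquad\text{for all }A_1\subset A_2\subset\dots\subset B_0.
\end{equation}
Granting this, $\gamma^*$ is a Choquet capacity on $B_0$, being also finite, monotone and outer regular. Choquet's theorem \cite[30.13]{K} says that its value on an analytic set is the supremum of its values on compact subsets. Lemma \ref{basic}(iv) then gives the proposition.

To prove \eqref{incr}, let $0<\eta<1$ and $\eta_j=2^{-j}\eta$, and take integers $m_j\ge\Lambda/\eta_j$. For each $j$ construct open sets
\[
B_0=U_j^0\supset U_j^1\supset\dots\supset U_j^{m_j}=:G_j\supset A_j,
\]
where $U_j^{l+1}$ is the set given by Lemma \ref{sweep} for $A_j$, $U_j^l$ and $\eta_j$.

Let $N(\sigma_0)\le1$ and $\supp\sigma_0\subset\bigcup_jG_j$. By compactness $\supp\sigma_0\subset G_1\cup\dots\cup G_J$ for some $J$. Let $O$ be any open set with $A_J\subset O\subset B_0$. We construct $\sigma_1,\dots,\sigma_J$ such that
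\[
N(\sigma_j)\le1,\qquad\supp\sigma_j\subset O\cup\bigcup_{j<i\le J}G_i,\qquad\|\sigma_j\|\ge\|\sigma_{j-1}\|-4\Lambda\eta_j.
\]
Given $\sigma_{j-1}$, there is $l<m_j$ with $\sigma_{j-1}(U_j^l\setminus U_j^{l+1})\le\eta_j$. Let $\tau$ be the restriction of $\sigma_{j-1}$ to $X\setminus U_j^l$; its support misses $G_j$. Let $\sigma$ be the restriction of $\sigma_{j-1}$ to a compact subset of $U_j^{l+1}$, chosen so that $\|\sigma+\tau\|\ge\|\sigma_{j-1}\|-2\eta_j$. Since $O\supset A_j$, Lemma \ref{sweep} provides $\sigma'$ with support in $O$. Then $\sigma_j=(\sigma'+\tau)/(1+\eta_j)$ has the required properties.

It follows that $\|\sigma_0\|\le\gamma(O)+4\Lambda\eta$. Taking the infimum over $O$ and then the supremum over $\sigma_0$, we get $\gamma(\bigcup G_j)\le\lim\gamma^*(A_j)+4\Lambda\eta$. This proves \eqref{incr}.
\end{proof}

\section{Measures with a prescribed infinity set}

\begin{prop}\label{infinity}
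Let $G$ be a $G_\delta$ set with $\gamma^*(G)=0$. There is a positive function $f\in L^1(\Rd)$, smooth off $\overline G$, such that $\{T(f\,dx)=\infty\}=G$.
\end{prop}

We begin with a substitute for the equilibrium measure. Fixed point theorems were used for a similar purpose in the potential theory of non-symmetric positive kernels; see \cite{N}.

\begin{lemma}\label{fixed}
Let $(F_j)$ be a finite or infinite sequence of non-empty compact sets. Let $t_j>0$ and $m_j>2C_0t_j\gamma(F_j)$, with $m=\sum m_j<\infty$. There are integers $q_j\ge j$ and numbers $\bar\delta_j>0$ with the following property. For any choice of $\delta_j\in[0,\bar\delta_j]$ there are positive measures $\nu_j$ on $F_j$, with $\|\nu_j\|\le m_j$, such that $\mu=\sum\nu_j*\zeta_{\delta_j}$ satisfies, for every $j$,
\[
T_{q_j}\mu\ge t_j\ \text{ on }F_j,\qquad T_{q_j}\mu=t_j\ \text{ on }\supp\nu_j.
\]
\end{lemma}

\begin{proof}
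Fix $j$. We claim that for large $q$
\begin{equation}\label{large}
\max_{\supp\nu}T_q(\nu+\lambda)>2t_j
\end{equation}
for all positive $\nu$ on $F_j$ with $\|\nu\|=m_j$ and all positive $\lambda$ with $\|\lambda\|\le m$. Otherwise take counterexamples $\nu^q,\lambda^q$ with $q\to\infty$, converging weakly in the dual of $C_0(\Rd)$ to $\nu,\lambda$. Then $\|\nu\|=m_j$, and each point of $\supp\nu$ is a limit of points of $\supp\nu^q$. Passing to the limit for each kernel, we get $T(\nu+\lambda)\le2t_j$ on $\supp\nu$. By Lemma \ref{basic}(iii), $N(\nu)\le2C_0t_j$. Hence $m_j\le2C_0t_j\gamma(F_j)$, a contradiction.

Choose $q_j\ge j$ satisfying \eqref{large}. Choose $\bar\delta_j$ so that $m_j\|k^i*\zeta_\delta-k^i\|_\infty\le t_j$ for $i\le q_j$ and $\delta\le\bar\delta_j$.

Let $\mathcal P_j$ be the weakly compact convex set of positive measures on $F_j$ of mass at most $m_j$. For $\boldsymbol\nu=(\nu_j)\in\mathcal P=\prod\mathcal P_j$, define $\mu$ as in the statement and put $g_j=t_j-T_{q_j}\mu$. Since $\sum m_j<\infty$, the map $\boldsymbol\nu\mapsto g_j$ is continuous from $\mathcal P$ to $C(F_j)$. Let $\Phi(\boldsymbol\nu)$ be the set of $(\nu_j')\in\mathcal P$ such that each $\nu_j'$ maximizes $\int g_j\,d\nu_j'$ over $\mathcal P_j$. The values of $\Phi$ are non-empty and convex, and its graph is closed. By the Kakutani--Fan--Glicksberg theorem \cite{Gl} there is $\boldsymbol\nu\in\Phi(\boldsymbol\nu)$.

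For this $\boldsymbol\nu$ maximality gives $g_j\ge0$ on $\supp\nu_j$. By the choice of $\bar\delta_j$, the measure $\lambda=\sum_{i\ne j}\nu_i*\zeta_{\delta_i}$ then satisfies $T_{q_j}(\nu_j+\lambda)\le2t_j$ on $\supp\nu_j$. So $\|\nu_j\|<m_j$, by \eqref{large}. Since mass could still be added to $\nu_j$, maximality forces $g_j\le0$ on $F_j$.
\end{proof}

Next we pass from open sets to compact sets. The localization to Whitney cubes follows an idea from Tolsa's proof of the semiadditivity of analytic capacity \cite{T1}.

\begin{lemma}\label{cover}
If $\gamma^*(G)=0$, then $G$ can be covered by compact sets $F_j$ with $\sum\gamma(F_j)$ arbitrarily small.
\end{lemma}

\begin{proof}
We first show that, for each non-empty bounded open $U$ and each $\ep>0$, there is a compact set $F$ with
\begin{equation}\label{step}
\gamma(F)\le C\gamma(U),\qquad\gamma(U\setminus F)<\ep.
\end{equation}
Note that $0<\gamma(U)<\infty$. Let $L_i$ be increasing compact subsets of $U$ whose interiors cover $U$. Lemma \ref{fixed}, for the single set $L_i$ and $\delta=0$, gives a positive $\mu_i$ on $L_i$ with $\|\mu_i\|\le3C_0\gamma(U)$ and $T\mu_i\ge1$ on $L_i$. We may assume that $\mu_i\to\mu$ weakly. For a small constant $c=c(d)$ set
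\[
\Omega=U\cup\{T\mu>c\}.
\]
This set is bounded and open, and $\gamma(\Omega)\le C\gamma(U)$ by Lemma \ref{basic}(i).

Decompose $\Omega$ into closed Whitney cubes $Q$, so that the cubes $2Q$ have bounded overlap and $\dist(Q,\Omega^c)\le C\operatorname{diam}Q$. Let $0\le h_Q\le1$ be continuous, equal to $0$ on $\frac32Q$ and to $1$ off $2Q$. By Lemma \ref{basic}(ii), $T(h_Q\mu)\le1/4$ on $Q$ if $c$ is small enough. By \eqref{far}, $T(h_Q\mu_i)\le1/3$ on $Q$ for large $i$. Then $T((1-h_Q)\mu_i)>1/2$ on $L_i\cap Q$, and so $\gamma(L_i\cap Q)\le C\int(1-h_Q)\,d\mu_i$. Letting $i\to\infty$,
\[
\gamma(U\cap Q)\le C\mu(2Q).
\]
As $\sum_Q\mu(2Q)<\infty$, a large finite union of the cubes satisfies \eqref{step}.

To prove the lemma we may assume $G$ bounded. Take a bounded open $U_1\supset G$ with $\gamma(U_1)<\ep/2$. By \eqref{step} there are compact sets $F_i$ and open sets $U_{i+1}=U_i\setminus F_i$ with $\gamma(U_i)<2^{-i}\ep$ and $\gamma(F_i)\le C2^{-i}\ep$. By Lemma \ref{basic}(iv) there are bounded open sets $O_i\supset F_i$ with $\gamma(\overline O_i)\le C2^{-i}\ep$. Let $L_i$ be compact sets increasing to $U_1$. The sets $\overline O_i$ and the compact sets
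\[
L_i\setminus(O_1\cup\dots\cup O_i)\subset U_{i+1}
\]
together cover $U_1$, and their capacities add up to at most $C\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinity}]
Write $G=\bigcap_{k\ge1}U_k$ with $U_k$ open and decreasing, and $U_k=\bigcup_{l\ge1}L_{kl}$ with $L_{kl}$ compact. Choose $0<\rho_{kl}<\dist(L_{kl},U_k^c)/2$. Let $b_{kl}\ge1$ bound all the kernels on $\{|x|\ge\rho_{kl}\}$.

By Lemma \ref{cover} we can cover $G\cap L_{kl}$ by compact sets $F\subset\overline G\cap L_{kl}$, and assign to them numbers $m>2C_0k\gamma(F)$ whose sum is at most $2^{-k-l}/b_{kl}$. Give each of these sets the level $t=k$. List all the triples so obtained as $(F_j,m_j,t_j)$. Apply Lemma \ref{fixed} with $0<\delta_j\le\min\{\bar\delta_j,1/j,\rho_{kl}\}$, where $(k,l)$ is the pair from which $F_j$ comes.

The resulting measure $\mu$ has a density $f\in L^1$. Off $\overline G$ the sum defining it is locally finite, so $f$ is smooth there. On $G$ we have $T\mu\ge k$ for every $k$.

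Let $x\notin G$, say $x\notin U_k$. To show that $T\mu(x)<\infty$ we may assume $T\mu(x)>k$. Then $T_q\mu>k$ on some ball $B(x,r)$, for some $q$. If $j\ge q$ and $t_j\le k$, then $\supp\nu_j$ misses this ball, because $T_{q_j}\mu=t_j$ on $\supp\nu_j$. So only finitely many terms $\nu_j*\zeta_{\delta_j}$ with $t_j\le k$ charge $B(x,r/2)$. Their sum over all $t_j\le k$ thus has bounded density near $x$, and contributes a finite amount to $T\mu(x)$. A term coming from a pair $(k',l)$ with $k'>k$ is supported at distance at least $\rho_{k'l}$ from $x$. Such terms contribute at most $\sum2^{-k'-l}\le1$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t3}}

In this section and the next we are in case (R), so that $\gamma\simeq\kappa$.

\subsection{Proof of Theorem \ref{t3}.}
By Lemma \ref{point}, the set where the potential of a positive $\mu$ is not Lipschitz in the capacity sense is $\{T\mu=\infty\}$. This is a $G_\delta$ set, and it has zero capacity by Lemma \ref{basic}(i). The converse follows from Propositions \ref{capacitable} and \ref{infinity}. \qed

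\subsection{Sets of zero \boldmath$C^1$ harmonic capacity.}
Call a compactly supported positive finite measure $\sigma$ \emph{tame} if $T\sigma\le1$ everywhere. We record three facts.

First, tame measures have $N(\sigma)\le C_0$, by Lemma \ref{basic}(iii).

Second, every compact set with $\gamma>0$ supports a non-zero tame measure. This follows from (C): the components of $k_\ep*\sigma$ are $\zeta_\ep*(K*\sigma)$ and a constant times $\ep\operatorname{div}(\zeta_\ep*(K*\sigma))$, so $T\sigma\le C\|K*\sigma\|_\infty$.

Third, if $\sigma$ is tame and $\kappa^c(\supp\sigma)=0$, then
\begin{equation}\label{posdens}
\Theta^*(\sigma,x)>0\qquad\text{for $\sigma$-almost every }x.
\end{equation}
Otherwise the restriction of $\sigma$ to a suitable compact subset of $\{\Theta^*(\sigma,\cdot)=0\}$ would contradict (D).

The next lemma uses a perfect set argument of the kind found in Dellacherie's theory of thin sets \cite{D}.

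\begin{lemma}\label{thin}
Let $E$ be analytic with $\kappa^c(E)=0$. Every family of pairwise disjoint compact subsets of $E$ of positive $\gamma$ capacity is countable.
\end{lemma}

\begin{proof}
Suppose there is an uncountable such family. We may assume that $E$ lies in a closed ball $X$. Write $E=\pi(Y)$, with $Y$ Polish and $\pi$ continuous.

Let $F$ be in the family and let $\sigma\ne0$ be a tame measure on $F$. Using a measurable section of $\pi$ \cite[18.1]{K}, lift $\sigma$ to a measure on $\pi^{-1}(F)$. By inner regularity there is a compact $L\subset\pi^{-1}(F)$ with $\sigma(\pi(L))>0$. Then $\gamma(\pi(L))>0$, so $\pi(L)$ supports a non-zero tame measure.

For $c>0$ let $Z$ be the set of pairs $(L,\sigma)$, where $L\subset Y$ is compact and $\sigma$ is a tame measure on $\pi(L)$ with $\|\sigma\|\ge c$. It is closed in the product of the space of compact subsets of $Y$ and the space of positive measures on $X$, with the Hausdorff and weak topologies. So $Z$ is Polish. For some $c$ it contains an uncountable set $Z_0$ of pairs whose sets $\pi(L)$ are pairwise disjoint. After removing countably many pairs, $Z_0$ has no isolated points.

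The condition $\pi(L)\cap\pi(L')=\emptyset$ is open in $Z\times Z$. Hence every ball of $Z$ centered in $Z_0$ contains two arbitrarily small closed balls, centered in $Z_0$, such that this condition holds between any point of one and any point of the other. Iterating, we get a continuous map $\omega\mapsto(L_\omega,\sigma_\omega)$ from $\{0,1\}^{\mathbb N}$ to $Z$ with the sets $\pi(L_\omega)$ pairwise disjoint.

Let $\sigma=\int\sigma_\omega\,d\omega$, where $d\omega$ is the coin tossing measure. Then $\sigma$ is tame, $\|\sigma\|\ge c$, and $\sigma$ is supported on the compact set $\pi(\bigcup_\omega L_\omega)\subset E$. By (G), the Borel set $D=\{\Theta^*(\sigma,\cdot)>0\}$ has $\sigma$-finite $H^n$ measure. So $H^n(D\cap\pi(L_\omega))=0$ for all but countably many $\omega$, and for these $\sigma_\omega(D)=0$, again by (G). Thus $\sigma(D)=0$, which contradicts \eqref{posdens}.
\end{proof}

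\begin{lemma}\label{split}
Let $E$ be analytic with $\kappa^c(E)=0$. There are countably many compact rectifiable sets $F_j\subset E$ such that $\gamma^*(E\setminus\bigcup F_j)=0$. There is also a positive finite measure $\tau$ on $\overline E$ with $T\tau\le1$ everywhere and $\Theta^*(\tau,\cdot)>0$ on $\bigcup F_j$.
\end{lemma}

\begin{proof}
Call a compact set $F\subset E$ good if there is a tame measure $\sigma$, with support in $E$, such that $\sigma(F)>0$ and $\inf_F\Theta^*(\sigma,\cdot)>0$. A good set has $\gamma(F)>0$. By (G), $H^n|_F$ is at most a multiple of $\sigma$, so $F$ is rectifiable by (E).

Take a maximal family of pairwise disjoint good sets. By Lemma \ref{thin} it is countable. Call its members $F_j$ and the corresponding measures $\sigma_j$. If $\gamma(E\setminus\bigcup F_j)>0$, then some non-zero tame measure has its support in $E\setminus\bigcup F_j$. By \eqref{posdens} this support contains a good set, against maximality. So $\gamma(E\setminus\bigcup F_j)=0$, and Proposition \ref{capacitable} applies to this analytic set. Finally take $\tau=\sum2^{-j}\sigma_j/(1+\|\sigma_j\|)$.
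\end{proof}

\subsection{Proof of Theorem \ref{t1}.}
Necessity is \cite[Theorem 2]{CV}. Suppose that $\kappa^c(E)=0$, and take $F_j$ and $\tau$ from Lemma \ref{split}. There is a $G_\delta$ set $G$ with
\[
E\setminus\bigcup F_j\subset G\subset\overline E,\qquad\gamma^*(G)=0.
\]
Let $f$ be given by Proposition \ref{infinity}, and put $\mu=\tau+f\,dx$. On $G$ we have $T\mu\ge T(f\,dx)-1=\infty$. On $\bigcup F_j$ we have $\Theta^*(\mu,\cdot)>0$. Hence $E\subset\Ex(\mu)$, by Lemma \ref{point}. Off $\overline E$ the measure $\mu$ has a smooth density, so its potential is smooth there. \qed

\section{Proof of Theorem \ref{t2}}

We have $\Ex(\mu)\subset\Ex(\mu^+)\cup\Ex(\mu^-)$. The two sets on the right are Borel and have zero $\kappa^c$ capacity. By Lemma \ref{split}, they are covered by a $\gamma^*$-null set and a countable union $S$ of Lipschitz graphs. Off $\Ex(\mu)$ we can take $\theta=0$ in \eqref{corner}. Since $H^n$-null sets are $\gamma^*$-null, it suffices to obtain \eqref{corner} at $H^n$-almost every point of $S$.

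Let $m$ be the restriction of $H^n$ to a compact piece of a Lipschitz graph. Write $\mu=fm+\mu_s$ with $\mu_s$ singular with respect to $m$. At $m$-almost every point $a$ the following hold.
\begin{itemize}
\item The measure $\nu=\mu-f(a)m$ has $\Theta^*(\nu,a)=0$, by the differentiation theorem for measures.
\item $R_\ep\mu(a)$ and $R_\ep m(a)$ converge as $\ep\to0$, by (F).
\item The measures $m_r(F)=r^{-n}m(a+rF)$ converge vaguely, as $r\to0$, to $H^n|_L$ for a hyperplane $L=e^\perp$.
\end{itemize}
By Lemma \ref{point}(i), $P\nu$ is differentiable in the capacity sense at $a$. For $v=Pm$ we have the identity
\begin{equation}\label{blow}
\frac{v(a+rz)-v(a)}r+(d-2)\langle K_r*m(a),z\rangle=\int\Psi(z,y)\,dm_r(y),
\end{equation}
where
\[
\Psi(z,y)=|z-y|^{2-d}-|y|^{2-d}-(d-2)\langle K_1(y),z\rangle.
\]
The vector $K_r*m(a)$ is an average of the $R_\ep m(a)$ with $\ep\le r$, so it converges. For $|z|\le1$, $\Psi$ is $O(|y|^{-d})$ at infinity and has singularities of order $d-2<n$. The functions $Mm_r$ are uniformly bounded. Hence the right side of \eqref{blow} converges to $\int_L\Psi(z,y)\,dH^n(y)$, uniformly for $|z|\le1$.

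To compute this limit, integrate over $L\cap B(0,\rho)$ and let $\rho\to\infty$. The odd term $K_1$ disappears. Write $z=z'+se$ with $z'\in L$. In the integral of $|z-y|^{2-d}$ we may replace $B(0,\rho)$ by $B(z',\rho)$, with error $O(1/\rho)$. Indeed, the two set differences in $L$ have the same measure, which is $O(\rho^{n-1})$, and on them the integrand is $\rho^{2-d}+O(\rho^{-n})$. So the limit is
\[
\int_L\bigl((s^2+|y|^2)^{(2-d)/2}-|y|^{2-d}\bigr)\,dH^n(y)=-c_d|s|,
\]
with $c_d>0$, by scaling.

Therefore $v(x)+c_d|\langle e,x-a\rangle|$ is differentiable at $a$ in the ordinary sense. This gives \eqref{corner} with $\theta=c_df(a)$. If $|\mu|$ vanishes on Lipschitz graphs, then $f=0$ and so $\theta=0$.

For the converse, enlarge $G$ to a $G_\delta$ set of zero capacity. A measure $\sigma$ as in (D) vanishes on $G$, because $N(\sigma)<\infty$. It vanishes on $S$ by (G). So $\kappa^c(G\cup S)=0$, and Theorem \ref{t1} applies. \qed

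\section{Proof of Theorem \ref{t4}}

We are now in case (L), so that $\gamma\simeq\Gamma$. Set
\[
I_\mu(a,r)=\log\frac1r\int_{B(a,r)}\frac{d|\mu|(w)}{|w-a|}.
\]

\begin{lemma}\label{plane}
\begin{enumerate}
\item[(i)] If $I_\mu(a,r)\to0$ as $r\to0$, then $a\notin\Ex(\mu)$.
\item[(ii)] Let $\mu$ be positive and purely atomic. If $a\notin\Ex(\mu)$, then $I_\mu(a,r)\to0$. If $a\notin\Ex_w(\mu)$, then $\mu(B(a,r))=o(\varphi(r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $a=0$ and $A=\int w|w|^{-2}\,d\mu(w)$. Then
\[
\Delta_A(z)=-\int\bigl(\log|1-z/w|+\operatorname{Re}(z/w)\bigr)\,d\mu(w).
\]
For $\xi\in\C$,
\[
\bigl|\log|1-\xi|+\operatorname{Re}\xi\bigr|\le C|\xi|\min\{1,|\xi|\}+\chi_{\{|1-\xi|<1/2\}}\log\frac1{|1-\xi|}.
\]
If $|1-z/w|<1/2$, then $|w|<2|z|$. So for $|z|<r<1/8$,
\[
Q_A(z)\le C\int\min\Bigl\{1,\frac r{|w|}\Bigr\}\frac{d|\mu|(w)}{|w|}+2\int_{B(0,2r)}\log\frac1{|z-w|}\,\frac{d|\mu|(w)}{|w|}.
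\]
The first term tends to zero with $r$, by dominated convergence. By \eqref{wcap}, the second has $\|\cdot\|_{0,r}$ at most $CI_\mu(0,2r)$.

(ii) In both statements $u(a)$ is finite, so $a$ is not an atom. Fix $A$, and take finitely many distinct atoms $p_j\in B(a,r)$, with masses $c_j$. Put $b_j=c_j/(2|p_j-a|)$ and $b=\sum b_j$. The function $u(z)-c_j\log(1/|z-p_j|)$ is locally bounded below, so
\[
Q_A(z)>b_j\log\frac1{|z-p_j|}\qquad\text{near }p_j.
\]
Thus for large $t$ the set $\{z\in B(a,r):Q_A(z)>t\}$ contains the circles $|z-p_j|=e^{-t/b_j}$. Spread mass $b_j$ uniformly on the $j$-th circle. The resulting measure has energy $tb+O(1)$ as $t\to\infty$. Hence the capacity of the set is at least $b^2/(tb+O(1))$, and $\|Q_A\|_{a,r}\ge b\log(1/r)$. Exhausting the atoms,
\[
\|Q_A\|_{a,r}\ge\tfrac12I_\mu(a,r).
\]
The same argument with $b_j=c_j/2$ gives $\|\Delta_A\|_{a,r}\ge\frac12\mu(B(a,r))\log(1/r)$.
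\end{proof}

\subsection{The necessary conditions.}
In part (ii) this is \cite[Theorem 3]{CV}. For part (i) we use the Radon--Nikodym argument of that paper. Let $\sigma\ge0$ have compact support in $\Ex(\mu)$ and satisfy $W\sigma\le1$. The integrals $\int_{B(z,r)}|z-w|^{-1}d\sigma(w)$ tend to zero with $r$, uniformly in $z$, so $P\sigma$ is of class $C^1$.

Write $\mu=f\sigma+\mu_s$ with $\mu_s$ singular with respect to $\sigma$. For $\sigma$-almost every $a$, the measure $\nu=\mu-f(a)\sigma$ satisfies $|\nu|(B(a,r))=o(\sigma(B(a,r)))$. By \eqref{layer}, $I_\nu(a,r)\to0$. Lemma \ref{plane}(i) then shows that $a\notin\Ex(\mu)$. Hence $\sigma=0$, and $\Gamma(\Ex(\mu))=0$.

\subsection{The sufficient conditions.}
We construct positive atomic measures on $\overline E$ that violate the conclusions of Lemma \ref{plane}(ii) at every point of $E$. This property survives multiplication by positive constants and addition of positive atomic measures. We may therefore assume that $E$ is bounded.

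Let $E$ be analytic with $\Gamma(E)=0$. By Proposition \ref{capacitable} and Lemma \ref{cover} there are compact sets $F_j\subset\overline E$ and numbers $t_j>0$ such that $\sum t_j\gamma(F_j)<\infty$ and $\sup\{t_j:a\in F_j\}=\infty$ for each $a\in E$. Apply Lemma \ref{fixed} to each $F_j$ separately, with $\delta=0$. We get positive measures $\mu_j$ on $F_j$ and integers $q_j$, with $\sum\|\mu_j\|<\infty$ and $T_{q_j}\mu_j\ge t_j$ on $F_j$.

Only finitely many continuous kernels enter $T_{q_j}$. So we can replace $\mu_j$ by a finitely supported measure on $F_j$ of the same mass, keeping $T_{q_j}\mu_j\ge t_j/2$ on $F_j$. The kernels are positive, hence $\mu=\sum\mu_j$ has $W\mu=\infty$ on $E$. Thus $\limsup_{r\to0}I_\mu(a,r)=\infty$ for all $a\in E$.

Now let $H^\varphi(E)=0$. There are discs $B(p_j,r_j)$, centered in $E$, that cover each point of $E$ infinitely often and satisfy $\sum\varphi(r_j)<\infty$. Let $\mu$ be the sum of the masses $\varphi(r_j)$ placed at the points $p_j$. For $a\in E$ we have $\mu(B(a,r_j))\ge\varphi(r_j)$ for infinitely many $j$, and $r_j\to0$. \qed

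\begin{example}
A finite measure with $\sigma(B(z,r))\le\psi(r)$ for all discs has $W\sigma$ bounded. By Frostman's lemma, $\Gamma(E)=0$ therefore implies $H^\psi(E)=0$ for analytic $E$. To see that the converse fails, set
\[
\theta_k=\sum_{j\ge0}2^{-j}(2/3)^{|k-2^j|},\qquad s_k=4^{-k}/\theta_k,\qquad k\ge0.
\]
Then $1/6\le s_{k+1}/s_k\le3/8$, and $\sum_{k\ge m}\theta_k\le C/m$. Let $F$ be the four-corner Cantor set whose $k$-th generation consists of $4^k$ squares of side $s_k$. Let $\sigma$ give mass $4^{-k}$ to each of them.

Two points of $F$ that are first separated in generation $k+1$ are at distance at least $s_k/4$. So for $z\in F$,
\[
\int_{B(z,r)}\frac{d\sigma(w)}{|z-w|}\le4\sum_{s_k\le4r}\theta_k\le\frac C{\ell(r)}.
\]
Thus $\Gamma(F)>0$, and every logarithmic potential is differentiable in the capacity sense at some point of $F$. On the other hand, for $k=2^j$ we have $4^ks_k\le k$ and $\log(1/s_k)\simeq k$. Hence $H^\varphi(F)<\infty$, and in particular $H^\psi(F)=0$.
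\end{example}

\section{Proof of Theorem \ref{t5}}

Dor\'e and Maleva \cite{DM} constructed a compact set $F\subset\Rd$, of Hausdorff dimension one, that contains a point of differentiability of every Lipschitz function $\Rd\to\mathbb R$. Let $E$ be the union of the sets $b+sF$, with $b\in\mathbb Q^d$ and $s>0$ rational. Then $E$ is $\sigma$-compact, has dimension one, and is of the first category.

Suppose that $\Ex(\mu)=E$. By Lemma \ref{point}(ii), the lower semicontinuous function $T\mu+P|\mu|$ is finite off $E$. By Baire's theorem it is bounded on some open ball $B$. Since $\nabla(u*\zeta_\ep)=-(d-2)K_\ep*\mu$, the functions $u*\zeta_\ep$ are uniformly Lipschitz on $B$. They converge to $u$ at every point of $B$, because $P\mu^+$ and $P\mu^-$ are superharmonic and finite there.

So $u|_B$ is Lipschitz, and it extends to a Lipschitz function on $\Rd$. Choose $b$ and $s$ with $b+sF\subset B$. Then $u$ is differentiable in the ordinary sense, and hence in the capacity sense, at some point of $b+sF\subset E$. This contradicts $\Ex(\mu)=E$. \qed

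\end{document}
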